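\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gh}{\widehat G}
\newcommand{\Trig}{\operatorname{Trig}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}

\title[Beurling-Fourier algebras]{Beurling-Fourier algebras on compact groups: an elementary approach to the spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Ludwig, Spronk and Turowska on the spectrum, symmetry, regularity and weak spectral synthesis of the Beurling-Fourier algebra $A_\omega(G)$ of a compact group. The results on the spectrum come from counting monomials. The others come from a single interpolation inequality, which is proved by approximating with ordinary polynomials in matrix entries. No structure theory of $G$ or of its complexification is used, and $G$ need not be connected.
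\end{abstract}

\maketitle

\section{Introduction}

On the circle $\mathbb T$, the functions with $\sum_k|\hat u(k)|(1+|k|)^\alpha<\infty$ form a Beurling algebra. Its spectrum is $\mathbb T$, it is regular, and a function in it which vanishes fast enough at a closed set can be approximated by functions vanishing near that set. Behind these facts lies Bernstein's observation that the norm of a trigonometric polynomial of degree $k$ is at most a constant times $k^{1/2+\alpha}$ times its $L^2$-norm; see \cite{kahane} for the unweighted theory.

For a compact group $G$, Ludwig, Spronk and Turowska \cite{LST}, and Lee and Samei \cite{LS}, introduced the analogous weighted versions of Eymard's Fourier algebra \cite{eymard}. A \emph{weight} is a function $\om:\Gh\to\R^{>0}$ with $\om(\sigma)\le\om(\pi)\om(\pi')$ for $\sigma\subset\pi\otimes\pi'$. The \emph{Beurling-Fourier algebra} $A_\om(G)$ is the completion of the trigonometric polynomials in the norm
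\[
\norm u_\om=\sum_{\pi\in\Gh}d_\pi\,\om(\pi)\norm{\hat u(\pi)}_1 .
\]
The main result of \cite{LST} is a description of the spectral theory of this algebra, given there in several statements. The spectrum $G_\om$ is a subset of the complexification $G_\C$. For a symmetric weight, $G_\om=G$ holds precisely when $A_\om(G)$ is symmetric, and it holds whenever $\om$ is nonexponential. For a polynomial weight on a connected group the algebra is regular. For a weight of order $\alpha$ on an $n$-dimensional Lie group one has $\norm{e^{itu}}_\om=O(|t|^{n/2+\alpha})$ for sufficiently smooth real $u$, and a set of smooth synthesis in an $m$-dimensional submanifold is of weak synthesis of degree at most $[m/2+\alpha]+1$. We prove all of these statements, with the same exponents. We do not revisit the functorial properties, the examples or the operator synthesis in \cite{LST}.

Section \ref{sec:def} contains the definitions. In Section \ref{sec:spec} we determine when $G_\om=G$. The proofs in \cite{LST} use the polar decomposition and complex powers in $G_\C$, due to McKennon \cite{mckennon} and Cartwright and McMullen \cite{CM}. We use only the fact that there are polynomially many monomials of degree $k$. In Section \ref{sec:poly} we regard a compact Lie group as a set of unitary matrices and prove that
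\begin{equation}\label{eq:intro}
\norm{F|_G}_\om\le C\,\norm{F}_{L^2(G)}^{1-s/r}\,\norm F_{C^r}^{s/r},\qquad r>s=\frac n2+\alpha,
\end{equation}
for functions $F$ on the ambient matrix space. Taking $F$ to be an exponential gives the growth estimate, and taking it to be a bump function gives regularity. In Section \ref{sec:syn} we take $F$ to be a function cut off near a set, and obtain the synthesis theorem. This replaces two separate arguments in \cite{LST}, both adapted from Ludwig and Turowska \cite{LT}. Those arguments rest on highest weights, on estimates for dimensions and Casimir eigenvalues, and on a convolution factorisation of $A_\om(G)$. None of these is needed here. We assume only the Peter--Weyl theory, Gelfand theory, and the fact that a compact Lie group embeds as a smooth submanifold of some $\mathrm U(d)$.

There are two by-products. Regularity holds for disconnected groups, a case left open by Lee, Samei and Spronk \cite[Remark 1.4]{LSS}. Also, a bounded weight of exponential growth always has $G_\om\ne G$, which answers the question closing \cite[\S4]{LST}.

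We note that the individual devices are classical. Estimating a spectral radius by a growth function goes back to Hulanicki \cite{hulanicki}. Inequality \eqref{eq:intro} is of Carlson--Beurling type, its proof is Bernstein's dyadic argument, and its use in Section \ref{sec:syn} is a form of the Beurling--Pollard method \cite{kahane}. Approximation on compact manifolds by ambient polynomials was developed by Ragozin \cite{ragozin}. The dimension bound in Lemma \ref{lem:nik} is known from Banica and Vergnioux \cite{BV} and D'Andrea, Pinzari and Rossi \cite{DPR}; we prove it by an argument familiar from Bohr sets. The closest later work is based on the Laplacian: Ghandehari, Lee, Ludwig, Spronk and Turowska \cite{GLLST} treat the spectrum and regularity for polynomial weights on connected Lie groups, and Nursultanov, Ruzhansky and Tikhonov \cite{NRT} embed Besov spaces into Wiener-type spaces on compact Lie groups.

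\section{Beurling-Fourier algebras. Preliminaries}\label{sec:def}

Let $G$ be a compact group with normalised Haar measure $\mu$. All representations are continuous, unitary and finite dimensional. We put $\hat u(\pi)=\int_Gu(x)\pi(x^{-1})\,d\mu(x)$, and write $\norm\cdot_1$ for the trace norm. For a representation $\rho$, let $\Trig_\rho(G)$ be the span of its matrix coefficients, and let $\Trig(G)$ be the union of these spaces. We set
\[
N(\rho)=\dim\Trig_\rho(G)=\sum_{\pi\in\Gh,\ \pi\subset\rho}d_\pi^2,
\qquad
\om(\rho)=\max_{\pi\in\Gh,\ \pi\subset\rho}\om(\pi).
\]
Then $\om(\rho\otimes\rho')\le\om(\rho)\om(\rho')$.

By $G_\C$ we mean simply the set of nonzero multiplicative linear functionals on $\Trig(G)$. For $\theta\in G_\C$ let $\pi(\theta)$ be the matrix $[\theta(\pi_{ij})]$, so that $\theta(u)=\sum_\pi d_\pi\Tr(\hat u(\pi)\pi(\theta))$. The following basic facts are proved essentially as in \cite{LST}. We include them to keep the paper self-contained.

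\begin{proposition}\label{prop:basic}
For every weight $\om$, the space $A_\om(G)$ is a semisimple commutative Banach algebra with spectrum
\[
G_\om=\{\theta\in G_\C:\opnorm{\pi(\theta)}\le\om(\pi)\text{ for all }\pi\in\Gh\}.
\]
\end{proposition}

\begin{proof}
For irreducible $\pi$ the coefficient $(\pi(\cdot)\xi,\eta)$ has norm $\om(\pi)\norm\xi\norm\eta$. Decomposing $\rho$ and using the Cauchy--Schwarz inequality, we get $\norm{(\rho(\cdot)\xi,\eta)}_\om\le\om(\rho)\norm\xi\norm\eta$. With $\rho=\pi\otimes\pi'$ this gives $\norm{uv}_\om\le\norm u_\om\norm v_\om$ for coefficients $u,v$ of irreducible representations. The inequality extends to $\Trig(G)$, since by the singular value decomposition each $u$ is a sum of such coefficients whose norms add up to $\norm u_\om$.

The norm of the functional $\theta$ is $\sup_\pi\opnorm{\pi(\theta)}/\om(\pi)$, and characters are contractive. This identifies $G_\om$.

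As the algebra is unital, there is some $\theta\in G_\om$. Applying $\theta$ to the identities
\begin{equation}\label{eq:unitary}
\sum_k\pi_{ik}\overline{\pi_{jk}}=\delta_{ij}
\end{equation}
shows that each $\pi(\theta)$ is invertible. Translations are isometric automorphisms. So if $u$ is in the radical, then $0=\theta(u(x\,\cdot))=\sum_\pi d_\pi\Tr(\pi(\theta)\hat u(\pi)\pi(x))$ for all $x\in G$. The series converges uniformly, hence $\pi(\theta)\hat u(\pi)=0$ for all $\pi$, and $u=0$.
\end{proof}

A weight is \emph{bounded} if $\inf\om>0$. In that case $\om\ge1$, because $\om(\pi)^k\ge\om(\pi^{\otimes k})\ge\inf\om$ for all $k$. Hence $\norm u_\infty\le\norm u_\om$, the algebra consists of continuous functions, and $G\subset G_\om$. A weight is \emph{symmetric} if $\om(\bar\pi)=\om(\pi)$. Such a weight is bounded, since $\om(\pi)^2\ge\om(1)$, and $u\mapsto\bar u$ is then an isometric involution. \emph{From now on all weights are bounded.}

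\begin{lemma}\label{lem:cs}
If $u\in\Trig_\rho(G)$, then $\norm u_\om\le\om(\rho)N(\rho)^{1/2}\norm u_2$.
\end{lemma}

\begin{proof}
Use $\norm{\hat u(\pi)}_1\le d_\pi^{1/2}\norm{\hat u(\pi)}_{\mathrm{HS}}$, the Cauchy--Schwarz inequality, and the Plancherel formula $\norm u_2^2=\sum_\pi d_\pi\norm{\hat u(\pi)}_{\mathrm{HS}}^2$.
\end{proof}

\section{The spectrum and symmetry}\label{sec:spec}

The weight $\om$ is \emph{nonexponential} if $\om(\pi^{\otimes k})^{1/k}\to1$ for every $\pi\in\Gh$. An involutive Banach algebra is \emph{symmetric} if its self-adjoint elements have real spectrum.

\begin{theorem}\label{thm:spec}
Let $G$ be a compact group.

{\bf (i)} If $\om$ is nonexponential, then $G_\om=G$.

{\bf (ii)} If $\om$ is symmetric, then $A_\om(G)$ is symmetric if and only if $G_\om=G$.
\end{theorem}

\begin{proof}
(i) Let $\theta\in G_\om$, $u\in\Trig_\rho(G)$ and $q>1$. Write $\rho=\pi_1\oplus\dots\oplus\pi_l$ with each $\pi_i$ irreducible. Then $\rho^{\otimes k}$ is a sum of products $\bigotimes_i\pi_i^{\otimes k_i}$ with $\sum k_i=k$, so $\om(\rho^{\otimes k})\le Cq^k$ with $C$ independent of $k$. The space $\Trig_{\rho^{\otimes k}}(G)$ contains $u^k$ and is spanned by the monomials of degree $k$ in the $d^2$ entries of $\rho$, where $d=\dim\rho$. So $N(\rho^{\otimes k})\le(k+1)^{d^2}$, and Lemma \ref{lem:cs} gives
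\[
|\theta(u)|^k\le\norm{u^k}_\om\le Cq^k(k+1)^{d^2/2}\norm u_\infty^k .
\]
Taking $k$th roots and letting $k\to\infty$, then $q\to1$, we obtain $|\theta(u)|\le\norm u_\infty$. Thus $\theta$ extends to a character of $C(G)$, which is evaluation at a point of $G$.

(ii) If $G_\om=G$, the spectrum of a real function is its range, so the algebra is symmetric. Conversely, suppose the algebra is symmetric and let $\theta\in G_\om$. Then $\theta$ is real on real functions, so $\theta(\bar u)=\overline{\theta(u)}$. Applying $\theta$ to \eqref{eq:unitary} shows that every $\pi(\theta)$ is unitary. Hence $\theta$ belongs to the spectrum for the constant weight $1$, which is $G$ by (i).
\end{proof}

The converse of (i) follows from Molien's generating function. It is not used in the rest of the paper.

\begin{proposition}
If $G_\om=G$, then $\om$ is nonexponential.
\end{proposition}

\begin{proof}
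Fix $\pi\in\Gh$. Under right translation, $V=\Trig_\pi(G)$ is a sum of $d_\pi$ copies of $\pi$. Let $\chi_k$ be the character of $\mathrm{Sym}^kV$. Multiplication maps $\mathrm{Sym}^kV$ equivariantly onto $\Trig_{\pi^{\otimes k}}(G)$, so every irreducible $\sigma\subset\pi^{\otimes k}$ occurs in $\mathrm{Sym}^kV$. Since $\norm{\Tr\sigma}_\om=d_\sigma\om(\sigma)$, we get $\norm{\chi_k}_\om\ge\om(\pi^{\otimes k})$.

The function $h_z=\det(I-z\pi(\cdot))^{d_\pi}$ is a polynomial in $z$ with coefficients in $\Trig(G)$. For $|z|<1$ it has no zero on $G=G_\om$, so $z\mapsto h_z^{-1}$ is holomorphic from the unit disc to $A_\om(G)$. Its Taylor coefficients are the $\chi_k$, because $h_z(x)^{-1}=\sum_k\chi_k(x)z^k$ for each $x\in G$. Hence $\limsup_k\norm{\chi_k}_\om^{1/k}\le1$.
\end{proof}

\section{Polynomial weights and regularity}\label{sec:poly}

\noindent{\bf Definition and first consequences.}
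If $G$ is a Lie group, fix a finite set $S\subset\Gh$ which generates $\Gh$. Let $\tau_S(\pi)$ be the least $k\ge0$ such that $\pi$ occurs in a tensor product of $k$ members of $S$, and put $\om_S=1+\tau_S$.

\begin{definition}
A weight on the dual of a compact Lie group has \emph{polynomial growth} if $\om\le C\om_S^\alpha$ for some $C,\alpha>0$. For a general compact group we require this of the restriction of $\om$ to the dual of every Lie quotient of $G$.
\end{definition}

As $\tau_S$ is subadditive under tensor products, the bound $\om\le C\om_S^\alpha$ implies that for every representation $\rho$,
\begin{equation}\label{eq:poly}
\om(\rho^{\otimes k})\le C_\rho k^\alpha\qquad(k\ge1).
\end{equation}
Applying this to the Lie groups $G/\ker\pi$, we see that a weight of polynomial growth on any compact group is nonexponential. By Theorem \ref{thm:spec} it has $G_\om=G$.

\medskip\noindent{\bf An interpolation inequality.}
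Let $G$ be a compact Lie group of dimension $n$, let $\om\le C\om_S^\alpha$, and put
\[
s=\frac n2+\alpha .
\]
We realise $G$ as a closed subgroup of $\mathrm U(d)$ and identify $M_d(\C)$ with $\R^D$, where $D=2d^2$. Then $G$ is a compact smooth submanifold of $\R^D$ contained in the cube $Q=[-1,1]^D$. By a partition of unity, every $C^r$ function on $G$, $1\le r\le\infty$, extends to a $C^r$ function on $\R^D$. Haar measure has a smooth positive density on $G$, so for any fixed norm on $\R^D$,
\begin{equation}\label{eq:ball}
c\,\eps^n\le\mu\{x\in G:\norm{x-a}\le\eps\}\le C\eps^n\qquad(a\in G,\ 0<\eps\le1).
\end{equation}
We write $\norm F_{C^r}$ for the maximum over $Q$ of the moduli of the partial derivatives of $F$ of orders $0,\dots,r$. In the next three statements, constants depend only on $G\subset\mathrm U(d)$, $\om$, $\alpha$ and $r$.

\begin{lemma}\label{lem:nik}
Let $k\ge1$. If $p$ is the restriction to $G$ of a polynomial on $\R^D$ of degree at most $k$, then $\norm p_\om\le Ck^s\norm p_2$.
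\end{lemma}

\begin{proof}
We may take $k$ to be an integer. Let $\rho(x)=1\oplus x\oplus\bar x$, so that $p\in\Trig_{\rho^{\otimes k}}(G)$. By Lemma \ref{lem:cs} and \eqref{eq:poly}, it suffices to show that $N=N(\rho^{\otimes k})\le Ck^n$.

Put $h=\sum d_\pi\Tr\pi$, summed over the distinct irreducible $\pi\subset\rho^{\otimes k}$. Then $\norm h_2^2=N$. If $\opnorm{x-I}\le1/(2k)$, telescoping gives $\opnorm{\rho(x)^{\otimes k}-I}\le1/2$. For such $x$ we have $\operatorname{Re}\Tr\pi(x)\ge d_\pi/2$ for each of these $\pi$, and so $|h(x)|\ge N/2$. By \eqref{eq:ball},
\[
N=\norm h_2^2\ge(N/2)^2\,c\,(2k)^{-n}.\qedhere
\]
\end{proof}

The next lemma is Jackson's theorem for the cube, with its usual proof.

\begin{lemma}\label{lem:jackson}
Let $r\ge1$ be an integer and $F\in C^r(\R^D)$. For each real $k\ge1$ there is a polynomial $P$ of degree at most $k$ with $\sup_Q|F-P|\le Ck^{-r}\norm F_{C^r}$.
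\end{lemma}

\begin{proof}
Fix a Schwartz function $\varphi$ whose transform $\hat\varphi(\xi)=\int\varphi(z)e^{-i\xi\cdot z}dz$ is even in each variable, equals $1$ near $0$, and vanishes for $\sum|\xi_i|>1$. Put
\[
g(y)=F(\cos y_1,\dots,\cos y_D),\qquad g_k(y)=\int_{\R^D}g(y-z/k)\varphi(z)\,dz .
\]
The Fourier coefficients of $g_k$ are $\hat g(\nu)\hat\varphi(\nu/k)$. So $g_k$ is a combination of products $\prod_i\cos\nu_iy_i$ with $\sum|\nu_i|\le k$, and hence $g_k(y)=P(\cos y_1,\dots,\cos y_D)$ with $\deg P\le k$. Since $\varphi$ has integral $1$ and all its higher moments vanish, Taylor's formula gives $|g-g_k|\le Ck^{-r}\norm F_{C^r}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $r>s$ be an integer, $F\in C^r(\R^D)$ and $f=F|_G$. Then $f\in A_\om(G)$ and
\[
\norm f_\om\le C\,\norm f_2^{1-s/r}\,\norm F_{C^r}^{s/r}.
\]
In particular $C^r(G)\subset A_\om(G)$.
\end{proposition}

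\begin{proof}
We may assume $f\ne0$. Define $k\ge1$ by $k^r=\norm F_{C^r}/\norm f_2$. Lemma \ref{lem:jackson} provides, for $j\ge0$, restrictions $p_j$ of polynomials of degree at most $2^jk$ with $\norm{f-p_j}_\infty\le C2^{-jr}\norm f_2$. With $p_{-1}=0$ we then have $\norm{p_j-p_{j-1}}_2\le C2^{-jr}\norm f_2$ for all $j\ge0$. By Lemma \ref{lem:nik},
\[
\sum_{j\ge0}\norm{p_j-p_{j-1}}_\om\le C\sum_{j\ge0}(2^jk)^s\,2^{-jr}\norm f_2\le Ck^s\norm f_2 .
\]
So $(p_j)$ converges in $A_\om(G)$, necessarily to its uniform limit $f$, and $\norm f_\om\le Ck^s\norm f_2$. This is the stated bound.
\end{proof}

\medskip\noindent{\bf Growth of exponentials and regularity.}

\begin{theorem}\label{thm:growth}
Let $G$ be a compact Lie group of dimension $n$, let $\om\le C\om_S^\alpha$, and put $r=[n/2+\alpha]+1$. If $u$ is a real function in $A_{\om_S^r}(G)$, or more generally in $C^r(G)$, then
\[
\norm{e^{itu}}_\om\le C(u)\,(1+|t|)^{n/2+\alpha}\qquad(t\in\R).
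\]
\end{theorem}

\begin{proof}
For $X$ in the Lie algebra, the Leibniz rule gives $\opnorm{d\pi(X)}\le\tau_S(\pi)\max_{\sigma\in S}\opnorm{d\sigma(X)}$. So the Fourier series of an element of $A_{\om_S^r}(G)$ may be differentiated termwise $r$ times, and $A_{\om_S^r}(G)\subset C^r(G)$.

Extend $u$ to a real function $U\in C^r(\R^D)$. Then $\norm{e^{itu}}_2=1$, and $\norm{e^{itU}}_{C^r}\le C(u)(1+|t|)^r$ by the chain rule. Apply Proposition \ref{prop:key}.
\end{proof}

\begin{theorem}\label{thm:reg}
If $G$ is any compact group and $\om$ has polynomial growth, then $A_\om(G)$ is regular.
\end{theorem}

\begin{proof}
The spectrum is $G$. Let $E,F\subset G$ be closed and disjoint. Each pair in $E\times F$ is separated by some representation, and by compactness finitely many representations suffice. Their direct sum $\rho$ satisfies $\rho(E)\cap\rho(F)=\emptyset$. On the Lie group $H=\rho(G)$, choose a smooth function $v$ equal to $0$ on $\rho(E)$ and to $1$ on $\rho(F)$. The weight $\om'(\sigma)=\om(\sigma\circ\rho)$ on $\widehat H$ has polynomial growth, so $v\in A_{\om'}(H)$ by Proposition \ref{prop:key}. Composition with $\rho$ maps $A_{\om'}(H)$ isometrically into $A_\om(G)$, and $v\circ\rho$ separates $E$ from $F$.
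\end{proof}

\section{Smooth and weak synthesis}\label{sec:syn}

We keep the notation of Section \ref{sec:poly} for a compact Lie group $G$. For a closed set $E\subset G$, let $I_\om(E)$ be the ideal of elements of $A_\om(G)$ vanishing on $E$. Let $J_\om(E)$ be the closure of the ideal of elements vanishing near $E$, and let $J_\D(E)$ be the space of smooth functions vanishing on $E$. The set $E$ is of \emph{smooth synthesis} if $\overline{J_\D(E)}=I_\om(E)$. For an ideal $I$, the symbol $I^\ell$ denotes the closed linear span of the products of $\ell$ elements of $I$.

\begin{theorem}\label{thm:syn}
Let $G$ be a compact Lie group and $\om\le C\om_S^\alpha$. If $E$ is a compact subset of a smooth $m$-dimensional submanifold of $G$, then
\[
\overline{J_\D(E)}^{\,[m/2+\alpha]+1}=J_\om(E).
\]
\end{theorem}

\begin{proof}
Put $\ell=[m/2+\alpha]+1$ and $\gamma=\ell-m/2-\alpha>0$. For the inclusion $\subset$ it suffices to show that $f=f_1\cdots f_\ell\in J_\om(E)$ whenever $f_1,\dots,f_\ell\in J_\D(E)$. Extend each $f_i$ smoothly to $\R^D$. Below, $\eps>0$ is small and constants are independent of $\eps$.

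Let $E_\eps$ be the closed $\eps$-neighbourhood of $E$ in $\R^D$. Each $f_i$ vanishes on $E$, so $|f|\le C\eps^\ell$ on $E_{3\eps}$. The set $E$ lies in finitely many Lipschitz images of an $m$-dimensional cube, so it is covered by $O(\eps^{-m})$ balls of radius $\eps$ centred in $E$. By \eqref{eq:ball}, $\mu(G\cap E_{3\eps})\le C\eps^{n-m}$.

Fix a smooth probability density $\psi$ supported in the unit ball of $\R^D$, and let $\chi_\eps$ be the convolution of $1_{E_{2\eps}}$ with $\eps^{-D}\psi(\cdot/\eps)$. Then $0\le\chi_\eps\le1$, $\chi_\eps=1$ on $E_\eps$, $\chi_\eps=0$ off $E_{3\eps}$, and $\norm{\chi_\eps}_{C^r}\le C_r\eps^{-r}$ for every $r$. Therefore
\[
\norm{f\chi_\eps}_{L^2(G)}\le C\eps^{\ell+(n-m)/2}=C\eps^{s+\gamma},
\qquad
\norm{f\chi_\eps}_{C^r}\le C_r\eps^{-r}.
\]
Fix an integer $r>s(s+\gamma)/\gamma$; in particular $r>s$. Proposition \ref{prop:key} gives
\[
\norm{f\chi_\eps|_G}_\om\le C\eps^{(s+\gamma)(1-s/r)-s}=C\eps^{\gamma-s(s+\gamma)/r}\longrightarrow0\qquad(\eps\to0).
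\]
Since $f-f\chi_\eps$ vanishes near $E$, it follows that $f\in J_\om(E)$.

For the reverse inclusion, let $g\in A_\om(G)$ vanish near $E$, and choose $\phi\in J_\D(E)$ equal to $1$ on the support of $g$. Approximating $g$ by trigonometric polynomials shows that $g\phi\in\overline{J_\D(E)}$. Hence $g=(g\phi)\phi^{\ell-1}\in\overline{J_\D(E)}^{\,\ell}$.
\end{proof}

\begin{corollary}
If the set $E$ in Theorem \ref{thm:syn} is of smooth synthesis, then it is of weak synthesis, with $I_\om(E)^{[m/2+\alpha]+1}=J_\om(E)$. In particular, if $\alpha<1$, then $I_\om(\{x\})=J_\om(\{x\})$ for every $x\in G$.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second, take $m=0$ and note that $\{x\}$ is of smooth synthesis: if trigonometric polynomials $p_j$ converge to $u\in I_\om(\{x\})$, then so do the functions $p_j-p_j(x)$.
\end{proof}

\end{document}
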